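# A bandwidth theorem for Hamilton frameworks with optimal dependence on the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Sanhueza-Matamala proved that an $n$-vertex graph with a robust Hamilton framework contains every suitably coloured spanning graph of bounded degree and sublinear bandwidth. We remove the bounded-degree assumption and leave the hypothesis on the host unchanged. For maximum degree $\Delta$, bandwidth $n/C^{\Delta}$ suffices. This is optimal up to $C$ and allows $\Delta$ of order $\log n$. For bounded degeneracy, bandwidth $cn/\log n$ suffices with no further degree condition, which is optimal up to $c$.

## 1. Introduction

### Frameworks

We recall the setting of [12]. Let $k\ge2$ and $0<\mu\le 1$. Let $G$ be a graph whose vertex set $V$, of size $n$, is divided into $r\in\{1,k\}$ equal *parts*, which are independent sets if $r=k$. A *$\mu$-approximation* of $G$ is a subgraph that keeps the same number, at least $(1-\mu)n/r$, of vertices from each part, and in which each vertex has lost at most $\mu n/r$ neighbours in each part.

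A family $\mathcal H$ of $k$-cliques of $G$ is a *$\mu$-robust Hamilton framework* if the following hold.

- **(R1)** For each $\mu$-approximation $G'$, the family $\mathcal H'$ of members lying in $G'$ has a perfect fractional matching on $V(G')$. Any two members of $\mathcal H'$ are joined by a sequence of $k$-cliques of $G'$ in which consecutive cliques share $k-1$ vertices.
- **(R2)** For each vertex $v$ there are at least $\mu(n/r)^k$ members $e\not\ni v$ such that $v$ and some $k-1$ vertices of $e$ form a member.

The framework is *aperiodic* if each $\mathcal H'$ has a closed tight walk of length coprime to $k$. (This is a cyclic sequence in which any $k$ consecutive vertices form a member.) It is *zero-free* if each $\mathcal H'$ contains all $k$-subsets of some $(k+1)$-set.

Let $H$ be an $n$-vertex graph. We call a proper colouring $\chi$ of $H$ *admissible* in each of three cases.

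- **(P)** $r=k$, and each of the colours $1,\dots,k$ is used $n/k$ times.
- **(A)** $r=1$, the framework is aperiodic, and the colours are $1,\dots,k$.
- **(Z)** $r=1$, the framework is zero-free, and the colours are $0,1,\dots,k$.

An ordering of $V(H)$ has *bandwidth* at most $b$ if adjacent vertices are at most $b$ positions apart.

### Previous results

The main theorem of [12] says that $H\subseteq G$ if $\Delta(H)$ is bounded by a constant $\Delta$, the bandwidth is at most $\beta(k,\mu,\Delta)n$, colour $0$ is used sparsely, and $n$ is large. It generalises the Bandwidth Theorem of Böttcher, Schacht and Taraz [1], which assumes $\delta(G)\ge(1-1/k+\mu)n$. Both proofs use regularity with a precision that depends on $\Delta$, which gives tower-type bounds on $1/\beta$.

For growing degrees, the best results I know under this minimum degree condition are the following.

- Böttcher, Taraz and Würfl [2] embed graphs of bounded arrangeability with $\Delta(H)\le\sqrt n/\log n$ and bandwidth $\beta n$.
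- Lee [10] embeds *almost* spanning graphs of bounded degeneracy and bandwidth $n^{1-\varepsilon}$.
- Lang and Sanhueza-Matamala [13] embed all blow-ups of powers of cycles with clusters of size at most $(\log\log n)^c$. Their result extends to hypergraphs with a local form of framework.
- For $k=2$ they find spanning blow-ups of cycles with logarithmic clusters [14]. Their conjectured extension to higher powers is the subject of the recent preprint [18], of which I have seen only an excerpt.

### New results

For all $k$ and $\mu$ there is $C=C(k,\mu)$ such that the next two theorems hold whenever $G$ has a $\mu$-robust Hamilton framework and $\chi$ is an admissible colouring of $H$.

**Theorem 1.** *Let $\Delta(H)\le\Delta$, where $\Delta\ge1$. Suppose that a set $Z$ of at most $n/C^{\Delta}$ vertices contains all vertices of colour $0$, and that each component of $H-Z$ has at most $n/C^\Delta$ vertices. Then $H\subseteq G$.*

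*In particular, after enlarging $C$, it suffices that $H$ has bandwidth at most $n/C^\Delta$ and at most $n/C^\Delta$ vertices of colour $0$.*

For the second statement, cut an ordering of bandwidth $b$ into intervals and put the last $b$ vertices of each into $Z$.

**Theorem 2.** *Let $H$ be $d$-degenerate, where $d\ge1$, and let $(B,a)$ be either $(C^{d},2)$ or $(C^{d^2},1)$. Suppose that $H$ has an ordering of bandwidth at most $b$, where*
$$1\le b\le \frac{n}{B\log^a n},$$
*in which at most $n/(Bb)$ intervals of length $b$ cover the vertices of colour $0$. Then $H\subseteq G$.*

Both $\Delta$ and $d$ may depend on $n$. Theorem 1 contains all three cases of the main theorem of [12]. It also allows $\Delta(H)\le c\log n$ with bandwidth $n^{1-\varepsilon}$, where $c=c(k,\mu,\varepsilon)$. For example, in case (Z) it gives *every* $n$-vertex blow-up of the $(k-1)$st power of a cycle with clusters of size at most $c\log n$. Indeed, such a power has a $(k+1)$-colouring that uses colour $0$ fewer than $k$ times.

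Theorem 2 makes Lee's theorem spanning and raises its bandwidth bound to the optimal order. It is incomparable with [2]. Both theorems apply to the hosts shown in [12] to have robust frameworks, including those given by Ore- and Pósa-type conditions. To my knowledge both are new even under the minimum degree condition. Sharpness is proved in Section 8.

### Method

We use regularity only with a precision independent of $H$, and we use no blow-up lemma. Vertices are embedded at random into common neighbourhoods of small random samples. This builds on dependent random choice as developed by Kostochka–Sudakov [9], Fox–Sudakov [3] and Lee [10, 11]. The samples come from a pigeonhole step due to Nikiforov [16]. A first stage uses multiplicative weights to build an absorber in the style of [15, 17]. A second stage covers all but an exponentially small proportion of $G$, and the absorber takes the rest.

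We write $N(X)$ for the *common* neighbourhood of $X$ in $G$. Put $U_i=V$ if $r=1$, and let $U_i$ be the $i$th part if $r=k$. A vertex $y$ of $H$ is a *$U$-vertex* if $U_{\chi(y)}=U$. Each part $U$ has exactly $|U|$ such vertices.

## 2. The host graph

Set
$$\gamma=\frac\mu6,\quad \delta=\frac{\gamma}{k^k},\quad \lambda=\frac{\delta^2}4,\quad \kappa=\frac{\gamma^2}{100},\quad \varepsilon_1=\frac{\kappa}{6k},\quad \varepsilon_2=\frac{\lambda^{3k}}{6k},$$
and let $\varepsilon$ be much smaller than all of these.

Apply the degree form of the Regularity Lemma [8], refining the parts. For large $n$ it gives a subgraph $G'$ that keeps, from each part, $m\le m_0(k,\mu)$ independent *clusters* $V_a$ of common size $s\ge(1-\varepsilon)n/(rm)$. Each kept vertex loses at most $(\delta+\varepsilon)n/r$ neighbours in each part. Each pair of clusters is either empty or $\varepsilon$-regular of density at least $\delta$. The latter pairs form the reduced graph $R$. Note that $G'$ is a $\mu$-approximation, and let $\mathcal H'$ be as in (R1).

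A *flip* turns an ordered $k$-clique $c=(c_1,\dots,c_k)$ of $R$ into another by changing at most one entry. Choose an ordered clique $c^0$ as follows.

- In case (P), list the clusters of a member of $\mathcal H'$ in the order of the parts.
- In case (A), list the first $k$ clusters of a closed tight walk of length coprime to $k$.
- In case (Z), list $k$ clusters of a $(k+1)$-clique of $\mathcal H'$, and call its remaining cluster $c^0_0$.

Let $\mathcal K$ be the set of tuples reachable from $c^0$ by flips. Then $|\mathcal K|\le m^k$, and $V_{c_i}\subseteq U_i$ for all $c\in\mathcal K$. By (R1), the clusters of each member of $\mathcal H'$ are listed by some $c\in\mathcal K$.

If $r=1$, then $\mathcal K$ is closed under cyclic shifts. To see this, follow the closed walk, which has length $k+1$ in case (Z), always replacing the oldest entry. This shifts $c^0$ by an amount coprime to $k$, and shifts map flips to flips.

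A vertex $v\in U_i$ is *linked* to $(c,i)$ if it has at least $\gamma s$ neighbours in $V_{c_j}$ for each $j\ne i$. A pair $(v,v')\in U_i^2$ *fits* $(c,i)$ if it has at least $\lambda s$ common neighbours in each of these clusters. A pair is *close* if it fits $(c,i)$ for some $c\in\mathcal K$ and some $i\in[k]$. When $r=1$ we may prescribe $i$, by shifting.

**Lemma 3.**

(a) *For each part $U$, let $\rho_U$ be a probability vector on its clusters with entries $(1\pm\gamma)/m$. There is a random $c\in\mathcal K$ such that each $c_i$ has law $\rho_{U_i}$.*

(b) *For each $Y\subseteq U_i$, there are at least $\gamma m^k$ tuples $c\in\mathcal K$ such that at least $\gamma|Y|$ vertices of $Y$ are linked to $(c,i)$.*

(c) *Let $v,v'$ lie in a part $U$, and let $|Y|\le s/10$. There are at least $(s/2)^m$ sequences of distinct $v_1,\dots,v_m\in U\setminus Y$ such that consecutive terms of $v,v_1,\dots,v_m,v'$ are close.*

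*Proof.* (a) Let $n'=\lfloor(1-2\gamma)ms\rfloor$. Round the numbers $n'\rho_U(a)$ up or down at random to integers $n_a\le s$, preserving their expectations and their sum in each part. Keeping $n_a$ vertices of each $V_a$ in $G'$ gives a $\mu$-approximation. Choose a member of $\mathcal H$ with probability proportional to its weight in a perfect fractional matching of this approximation. List its clusters as a tuple of $\mathcal K$, and apply a uniformly random shift if $r=1$. Given the rounding, $c_i=a$ with probability $n_a/n'$ for each cluster $V_a\subseteq U_i$.

(b) Fix $v\in U_i$. At most $2\delta n^k$ of the $k$-cliques of $G$ are missing from $G'$. So at least $3\gamma(ms)^k$ of the members $e$ in (R2) lie in $\mathcal H'$. List the clusters of each as some $c\in\mathcal K$, with the vertex that $v$ replaces in position $i$. A tuple arises at most $s^k$ times, and at most $\gamma s^k$ times if $v$ is not linked to $(c,i)$. Hence $v$ is linked to $(c,i)$ for at least $2\gamma m^k$ tuples. Now average over $Y$.

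(c) Fix $i\in[k]$ with $U_i=U$. Say that a vertex is *attached* to $a$ if it is close to at least $0.9s$ vertices of $V_a$. Write $a\to a'$ if at least $0.9s$ vertices of $V_a$ are attached to $a'$.

By regularity, a vertex of $U$ with at least $\delta s/2$ neighbours in each $V_{c_j}$, $j\neq i$, is attached to $c_i$. Hence $c_i\to c_i'$ whenever $c,c'\in\mathcal K$ agree outside position $i$, including when $c=c'$. Also, by (b), each vertex of $U$ is attached to some $c_i$.

Following flips and padding with loops, we find a walk $a_1\to\dots\to a_m$ with $v$ attached to $a_1$ and $v'$ attached to $a_m$. Choose $v_j\in V_{a_j}$ close to its predecessor and attached to $a_{j+1}$, or close to $v'$ if $j=m$. Each step has at least $0.8s-|Y|-m\ge s/2$ choices. ∎

## 3. The guest graph

Put $\ell=m_0^k+2$, and let $K_0$ be sufficiently large in terms of all constants so far. We use two types of layout. Given $d\ge1$, put $D=1$ for *type I* and $D=d$ for *type II*. Set
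$$\theta=e^{-K_0d},\qquad \xi=\theta^{20D},\qquad A=260D(m_0+1),\qquad \alpha=\theta^A,\qquad\beta=\alpha^{30}.$$

Consider an ordering of $V(H)$ in which each vertex has at most $d$ earlier neighbours. Call an initial segment *early* and the rest *late*, and partition both into *pieces*. The *depth* of a vertex is its distance in $H$ from the set of vertices that have colour $0$ or have a neighbour in another piece. A vertex is *deep* if its depth is at least $\ell$. These data form a *layout* if the following hold.

- **(L1)** At most $\theta^6n$ vertices are early. In type I, the early pieces are intervals.
- **(L2)** The late pieces are intervals of size at most $\beta n$. At most $\beta n$ late vertices are not deep.
- **(L3)** There are integers $g,M$ with $M\ge\xi^{-1}\log n$ and $gM\ge\theta^8n$ such that each part $U$ has its own $M$ early *test pieces*. Each of these has $g$ designated *test vertices*, which are $U$-vertices of a single colour, of degree at most $d$ and of depth greater than $\ell$.

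Test vertices are pairwise non-adjacent.

**Proposition 4.** *If $\beta n\ge1$ and $H$ has a layout, then $H\subseteq G$.*

We first deduce the theorems.

*Proof of Theorem 1.* Use type I with $d=\Delta$. For large $C$ we have $(\Delta+1)^{\ell+2}C^{-\Delta}\le\beta$. The hypothesis forces $n\ge C^\Delta$, so $\beta n\ge1$.

For each part $U$, consider the components of $H-Z$ in which at least a $1/(2k)$ fraction of the vertices are $U$-vertices. These cover at least $n/(3k)$ vertices. Select some of them, of total size between $\theta^6n/(2k)$ and $\theta^6n/k$, and declare them early.

For each $U$, greedily choose $M=\lceil\theta^8n\rceil$ early $U$-vertices, so that all chosen vertices are at distance more than $\ell+1$ from $Z$ and more than $2\ell+2$ from each other. This is possible because $(\Delta+1)^{2\ell+2}\le1/\theta$. These are the test vertices, with $g=1$, and the balls of radius $\ell+1$ around them are the test pieces. The remaining early vertices form one piece.

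The late pieces are $Z$ and the unselected components. A late vertex that is not deep lies within distance $\ell$ of $Z$, so (L2) holds. Order $V(H)$ piece by piece. ∎

*Proof of Theorem 2.* We build a layout with parameter $200k^2d$, of type I if $a=2$ and of type II if $a=1$. For large $C$ we have $1/B\le\beta^4$, and so $\beta n\ge1$.

Cut the given ordering into at most $10k\theta^{-6}$ intervals of length at most $\theta^6n/(8k)$. For each part $U$, mark a position in an interval containing at least $\theta^6n/(10k^2)$ $U$-vertices. Sort the vertices by the distance of their position from the nearest mark. This ordering $\prec_1$ has bandwidth at most $b_1=4kb$, and the marked intervals lie in its first $\theta^6n/2$ positions.

The next step is a variant of a reordering lemma of Lee [10]. Let $H_0=H$, and let $H_{j+1}$ be induced by the vertices of degree more than $4d$ in $H_j$. The order at least halves at each step. So the *rank* of $y$, the last $j$ with $y\in H_j$, is at most $\log_2n$. Let $\prec_2$ sort the vertices by
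$$(\text{position in }\prec_1)-(b_1+1)\cdot\text{rank}.$$
Neighbours of lower rank come later, so each vertex has at most $4d$ earlier neighbours. No vertex moves by more than $(b_1+1)\log_2n$ positions. Thus $\prec_2$ has bandwidth at most $b_2=8b_1\log n\le\beta^3n$.

The layout uses $\prec_2$, with the first $\lfloor\theta^6n\rfloor$ vertices early. Cut the late vertices into intervals of length $\lfloor\beta n\rfloor$, the last possibly shorter. Put $L=\lfloor\beta n/\log n\rfloor$. The early pieces are the intersections of the early set with consecutive intervals of length $L$ of $\prec_2$ in type I, and of $\prec_1$ in type II. There are at most $2\theta^6n/L$ of them, and the ordering that defines them has bandwidth at most $\beta^3n/\log n$.

A vertex of depth at most $\ell$ is within distance $\ell$ of colour $0$, or within $\ell+1$ bandwidths of a cut in the relevant ordering. The number of such vertices is $O(\ell\beta^2n)\le\beta n$.

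The degrees of the early vertices sum to at most $2d(\theta^6n+b_2)\le4d\theta^6n$. So at least $\theta^6n/(20k^2)$ early $U$-vertices have degree at most $200k^2d$ and depth greater than $\ell$. At least $\theta^6n/(40k^2L)$ pieces contain at least $L/(80k^2)$ of them each. This gives (L3) with $g=\lceil\theta L\rceil$ and $M=\lceil\theta^7n/L\rceil$. ∎

Sections 4–7 prove Proposition 4. There $\alpha\ge n^{-1/30}$ and $\log n\ge K_0d$, so $n$ is large.

## 4. A random embedding process

### Frames

The *nodes* are the pairs $(h,i)$ with *level* $0\le h\le\ell$ and $i\in[k]$, together with $(0,0)$ in case (Z). We sometimes add one *phantom* node $(\ell+1,i)$. Nodes $(h,i)$ and $(h',i')$ are adjacent if $|h-h'|\le1$ and $i\neq i'$. There are at most $F=k(\ell+1)+2$ nodes, each of degree at most $3k$. The map
$$u(y)=(\min\{\operatorname{depth}(y),\ell\},\chi(y))$$
sends adjacent vertices of $H$ to adjacent nodes.

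Call a pair of vertex sets *$\eta$-dense* if any two subsets of relative size at least $\eta$ span density at least $\lambda$ in $G$. A vertex is adjacent to a pair of vertices if it is adjacent to both.

A *frame* gives each non-phantom node $u=(h,i)$ a set $S_u\subseteq U_i$, with uniform measure $\nu_u$. It gives the phantom, if present, a probability measure on pairs of vertices. At most one node is *special*: the phantom if present, and otherwise possibly a node of level $\ell$. We require the following.

- **(F1)** $S_{(h,i)}=V_{c^0_i}$ for $h\le1$.
- **(F2)** $(S_u,S_{u'})$ is $\varepsilon_2$-dense for adjacent non-special nodes $u,u'$.
- **(F3)** Each point in the support of the special node's measure has at least $\lambda|S_{u'}|$ neighbours in $S_{u'}$, for each adjacent node $u'$.

Each $c\in\mathcal K$ is reached by a flip sequence $c^0=c^1,c^2,\dots,c^{\ell-1}=c^\ell=c$. Taking $S_{(h,i)}=V_{c^h_i}$ gives the *standard frame* of $c$.

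### Samples

Order the nodes with level $0$ first, then the special node, then the others in a fixed order. Consider an assignment of points, from the respective supports, to an initial segment of the nodes. It is *good* if

- adjacent nodes receive adjacent points, and
- for each unassigned non-special node $u$ with $j$ assigned neighbours, their points have at least $\lambda^j|S_u|$ common neighbours in $S_u$.

The points that extend a good assignment to a good one at the next node have measure at least $p=\lambda^{3k}/2$. At the special node all points do, by (F3). At any other node, (F2) excludes measure at most $3k\varepsilon_2$ from a set of measure at least $\lambda^{3k}$.

Put $K=\lceil2/p\rceil$, $t=111d$ and $t^*=K^Ft$. Start with $t^*$ copies of the empty assignment. Suppose we hold $L$ good assignments and the next node is $u$. The points extending at least $L/K$ of them have measure at least $p-1/K\ge1/K$. So some $L/K$ of them have a common extension set of measure at least $2^{-t^*}/K$. Keep only these assignments. Draw $t^*$ independent *samples* from $\nu_u$ conditioned on that set, and use the first $L/K$ samples to extend the kept assignments, one each.

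By (F1), the steps at level $0$ do not depend on the frame. We perform them once, at the start, and write $T_u^0$ for the list of entries at $u$ in the resulting assignments. For each piece we continue from these same assignments, using the piece's own frame. We end with at least $t$ assignments, whose entries at $u$ form the list $T_u$ of that piece.

By construction, $T_u$ is completely joined to $T_{u'}$ for adjacent $u,u'$. The same holds for the lists $T^0_u$, and $T_u\subseteq T_u^0$ at level $0$.

Put $\Lambda_0=2km_0K2^{t^*}$. Given the past, the law of a sample at $u$ is at most $\Lambda_0\nu_u$. If $S_u$ is a cluster, it is also at most $\Lambda_0$ times the uniform measure on $V$. Since $K_0$ is large,
$$\Lambda:=(2\Lambda_0)^{Ft^*}\le\theta^{-d}/2. \tag{1}$$
Indeed, $\log\Lambda=O(d^2)$ with a constant that does not depend on $K_0$.

### Reservoirs

Fix disjoint sets $W_1,W_2,\ldots\subseteq V$ such that $W^*=\bigcup_{j\ge A}W_j$ has at most $2\alpha n$ vertices and the following holds.

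- **(W)** If $U$ is a part, $|X|\le\log n$, $\theta^j\ge n^{-1/30}$ and $|U\cap N(X)|\ge\theta^{3j}n$, then $W_j$ contains at least a $\theta^j/2$ fraction of $U\cap N(X)$.

To obtain them, place each vertex independently, choosing $W_j$ with probability $\theta^j$. There are $n^{O(\log n)}$ conditions, and each fails with probability $e^{-\Omega(\sqrt n)}$ by Chernoff's bound.

A vertex of $G$ is *free* if it is not currently an image. It is *available* if it is free and outside $W^*$.

### The process

In type II, all early pieces receive their frames and samples, one piece after another, before any vertex is embedded. Every other piece receives them just before its first vertex is embedded.

The frames depend on the past and are specified in Sections 5 and 7. All sets $S_u$ will be clusters, except at level $\ell$ of a late piece. There they will consist of at least $\alpha^2n$ available vertices.

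We embed the vertices in order. For a vertex $y$ of a piece $P$, let $X(y)$ consist of

- the images of the earlier neighbours of $y$;
- the vertices in the lists $T_{u'}$ of $P$, for all $u'$ adjacent to $u(y)$, omitting the phantom in type II;
- if $y$ has depth $0$, the vertices in $T^0_{u'}$ for all level-$0$ nodes $u'$ adjacent to $u(y)$.

The *candidate set* of $y$ is $C(y)=U_{\chi(y)}\cap N(X(y))$. The key property is
$$T_{u(y)}\subseteq C(y). \tag{2}$$
Indeed, adjacent lists are completely joined. Moreover $T_{u(y)}\subseteq X(y')$ for each earlier neighbour $y'$, because either $y'\in P$ or both vertices have depth $0$.

Put $\tau(y)=\nu_{u(y)}(C(y))>0$. Let $j_0(y)$ be $1$ for early $y$ and $A$ for late $y$. Let $j(y)$ be the least integer $j\ge j_0(y)$ with $\tau(y)\ge\theta^j$. We choose the image of $y$ uniformly from the free vertices of

- $C(y)\cap S_{u(y)}$, if $y$ is late and deep and $j(y)=A$;
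- $C(y)\cap W_{j(y)}$, otherwise.

We halt if there are fewer than $\theta^{5j(y)}n$ choices, or if a prescribed step cannot be carried out. Any event about a step includes the condition that this step is reached.

**Lemma 5.** *Condition on the history up to some moment. List at most $Ft^*$ samples, including those at a node $u$, and the images of at most $d$ vertices not yet embedded. Suppose the conditional law of each listed sample is always at most $\Lambda_0$ times a fixed reference probability measure, which is the same measure $\nu$ for all samples at $u$. (For a sample already drawn, take a point mass.) Fix a set $Y$.*

*Say that $u$ is $\tau$-trapped if $t$ of its samples lie in a set $Y\cap N(X)$ of $\nu$-measure at most $\tau$, where $X$ consists of the listed images and some of the listed samples at other nodes. The probability that $u$ is $\tau$-trapped and each listed image had at least $\rho n$ choices is at most*
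$$\Lambda\rho^{-d}\tau^t.$$
*For several disjoint lists, the probability that all these events occur is at most the product of the bounds.*

*Proof.* Prescribe values for all listed variables and multiply conditional probabilities in chronological order. The probability of obtaining these values, with at least $\rho n$ choices for each image, is at most $\Lambda_0^{Ft^*}\rho^{-d}$ times their probability under the product of the reference measures. Here the images have the uniform measure on $V$ as reference.

There are at most $2^{Ft^*}$ ways to select the $t$ samples and those in $X$. Under the product measure the $t$ samples are independent of each other and of $X$, so each selection is a trap with probability at most $\tau^t$. The same computation applies to a union of disjoint lists. ∎

**Lemma 6.** *For every $y$ and every integer $j\ge j_0(y)$, we have $\Pr(\tau(y)<\theta^j)\le\theta^{100dj}$.*

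*Proof.* We use induction along the ordering. An earlier neighbour $y'$ has $j_0(y')\le j$, so $j(y')>2j$ with probability at most $\theta^{200dj}$. If this happens for no $y'$, each of them had at least $\theta^{10j}n$ choices. By (2), $\tau(y)<\theta^j$ makes $u(y)$ $\theta^j$-trapped. We apply Lemma 5, listing the images of the earlier neighbours, in one of two ways.

If $y$ has depth $0$, condition on nothing. List the level-$0$ samples and the level-$1$ samples of its piece. Their measures are fixed by (F1).

Otherwise, condition on the moment when the frame of its piece has just been chosen. List the level-$0$ samples and all samples of that piece. All neighbours of $y$ lie in that piece, so none is embedded yet.

In both cases, by (1),
$$\Pr(\tau(y)<\theta^j)\le d\theta^{200dj}+\Lambda\theta^{-10dj}\theta^{111dj}\le\theta^{100dj}.\qquad∎$$

Let $\mathcal E$ be the event that, for each $j\ge1$, at most $\theta^{90j}n$ vertices have $j_0(y)\le j$ and $\tau(y)<\theta^j$. By Markov's inequality, $\Pr(\mathcal E)\ge1-\theta$.

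**Lemma 7.** *On $\mathcal E$, the process never halts for lack of choices, and all but at most $\beta n$ deep late vertices $y$ are placed in $S_{u(y)}$.*

*Proof.* The second claim is the case $j=A$ of $\mathcal E$. Under the first placement rule there are at least $\alpha^3n-\beta n\ge\alpha^5n$ choices.

Consider the second rule, with $j=j(y)$. At most $\theta^{90(j-1)}n\le\theta^{45j}n$ vertices have $j(y)=j>j_0(y)$. Hence $\theta^j\ge n^{-1/30}$, whether or not $j=j_0(y)$. Also $|S_{u(y)}|\ge\theta^{2j}n$, so $|C(y)|\ge\theta^{3j}n$. Since $|X(y)|\le2Ft^*+d\le\log n-2$, property (W) gives $\theta^{4j}n/2$ candidates in $W_j$.

At most $2\theta^{6j}n$ vertices of $W_j$ are occupied at this time. Here we use (L1) for $j=1$, (L2) for $j=A$, and the fact that $j<A$ occurs only for early vertices. So at least $\theta^{5j}n$ choices remain. ∎

## 5. The early stage

Once the early vertices are embedded, define a bipartite graph $\Gamma$ by joining a test vertex $x$ to $v\in U_{\chi(x)}$ if $v$ is adjacent to the images of all neighbours of $x$. Thus $x$ may be moved to any free $\Gamma$-neighbour.

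**Lemma 8.** *The early frames can be chosen so that, with probability at least $0.9$, all early vertices are embedded and every close pair has at least $\xi n$ common neighbours in $\Gamma$.*

*Proof.* Early pieces that are not test pieces get the standard frame of $c^0$.

Fix a part $U$. For a test piece $Q$ of $U$ and a close pair $\pi$ in $U$, define $f_Q(\pi)\in[0,1]$ as follows.

- In type I, it is the fraction of test vertices of $Q$ that are $\Gamma$-adjacent to both vertices of $\pi$.
- In type II, it is $1$ if $\pi$ is adjacent to all entries of the lists of $Q$ at nodes adjacent to the phantom, and $0$ otherwise.

In either case $f_Q$ is known before the next frame is chosen.

When we come to $Q$, let $\omega_Q$ be the probability measure on close pairs in $U$ proportional to $\exp(-\sum f_{Q'})$, summed over the previous test pieces of $U$. Let $i$ be the colour of the test vertices of $Q$. Choose $c\in\mathcal K$ such that the pairs fitting $(c,i)$ have $\omega_Q$-measure at least $m^{-k}$, and let $\nu$ be $\omega_Q$ conditioned on these pairs. Give $Q$ the standard frame of $c$, with a phantom $(\ell+1,i)$ carrying $\nu$.

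In type I, for a test vertex $x$, the pairs adjacent to the images of all its neighbours include the phantom's list. Exactly as in Lemma 6, these pairs have $\nu$-measure below $\theta$ with probability at most $\theta^{100d}$. In type II, Lemma 5 gives the same bound for the set $\{f_Q=1\}$.

Hence $\mathbb E_\nu f_Q<\theta/2$ with probability at most $2\theta^{100d}$. Outside an event of probability $\theta$, this happens for at most $M/2$ test pieces of $U$.

Since $e^{-f}\le1-f/2$ on $[0,1]$, the piece $Q$ multiplies $\sum_\pi\exp(-\sum f_{Q'}(\pi))$ by at most $\exp(-\mathbb E_{\omega_Q}f_Q/2)$. Initially this sum is at most $n^2$. Therefore every close pair $\pi$ in $U$ satisfies
$$\sum_Qf_Q(\pi)\ge\frac{\theta M}{8m^k}-2\log n\ge\theta^2M. \tag{3}$$
In type I this gives $\theta^2gM\ge\xi n$ common neighbours, as required.

Now consider type II. Number the test vertices of each test piece from $1$ to $g$. Fix $\pi$ and one number, and let $x_Q$ be the test vertex of $Q$ with that number. We make three estimates.

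*Blocked vertices.* A neighbour $y$ of $x_Q$ is *blocked* if $f_Q(\pi)=1$, every earlier neighbour $y'$ of $y$ has $j(y')=1$, and $|C(y)\cap N(\pi)|<\theta n$. In that case $T_{u(y)}\subseteq C(y)\cap N(\pi)$, so $u(y)$ is $\theta$-trapped. Here we take $Y=U_{\chi(y)}\cap N(\pi)$ and list the samples of $Q$ at levels $\ell-1$ and $\ell$, with the uniform measure on $V$ as reference.

Lists from different pieces are disjoint. By Lemma 5, any $h$ given vertices from different pieces are all blocked with probability at most $(\Lambda\theta^{-5d}\theta^t)^h\le\theta^{100dh}$. Take $h=\lceil\theta^{6d}M\rceil$. The probability that at least $h$ of the $x_Q$ have a blocked neighbour is at most
$$\binom Mh d^h\theta^{100dh}\le n^{-10}.$$

*Lucky vertices.* Suppose $j(y)=1$ and $|C(y)\cap N(\pi)|\ge\theta n$. By (W), $y$ is then placed in $N(\pi)$ with conditional probability at least $\theta^2/2-\theta^6\ge\theta^3$. So, given all early frames and samples, we can couple the embedding with independent coins of success probability $\theta^3$, one per early vertex, such that every such $y$ with a successful coin lands in $N(\pi)$.

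Call $x_Q$ *lucky* if $f_Q(\pi)=1$ and the coins of all its neighbours succeed. These neighbourhoods are disjoint. By (3) and Chernoff's bound, at least $\theta^{5d}M/2$ of the $x_Q$ are lucky, except with probability $n^{-10}$.

*Spoiled vertices.* A test vertex is *spoiled* if $j(y)\ge2$ for some $y$ that is a neighbour of it, or an earlier neighbour of such a neighbour. By Lemma 6 and Markov's inequality, at most $\theta^{90d}n$ test vertices are spoiled, except with probability $\theta$. This event does not depend on $\pi$.

A lucky, unspoiled test vertex with no blocked neighbour is $\Gamma$-adjacent to both vertices of $\pi$. Take a union bound in the first two estimates over all pairs and all $g$ numbers. Every close pair then has at least
$$gM(\theta^{5d}/2-\theta^{6d})-\theta^{90d}n\ge\xi n$$
common neighbours.

In both types the total failure probability, including that of $\mathcal E$, is below $0.1$. ∎

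## 6. The absorber

Assume the conclusion of Lemma 8, and treat each part $U$ separately. At most $\theta^2n$ vertices are unavailable.

Each vertex of $U$ lies in a close pair, by Lemma 3(c), so it has $\Gamma$-degree at least $\xi n$. By averaging, at least $\xi^2n$ test $U$-vertices have at least $\xi^2n$ available $\Gamma$-neighbours. Let $O_U$ consist of $\lceil7\alpha n\rceil$ of them.

For $v\in U$ and $x\in O_U$, a *gadget for $(v,x)$* is a sequence $(x_1,v_1,\dots,x_{m+1},v_{m+1})$ of distinct elements, with each $x_j\notin O_U$ and each $v_j$ available, such that
$$v,\ x_1,\ v_1,\ \dots,\ x_{m+1},\ v_{m+1},\ x$$
is a walk in $\Gamma$. To count gadgets, choose $v_{m+1}$ first, then $v_1,\dots,v_m$ by Lemma 3(c), and then the $x_j$ by Lemma 8. This gives at least $\eta n^{2m+2}$ gadgets, where $\eta=\xi^{4(m+1)}$. Note that $\eta^3\ge\alpha/\xi$.

Take $\lceil\eta^2n\rceil$ independent uniform sequences from $(V(H)\times V)^{m+1}$. By Chernoff's bound, with high probability each $(v,x)$ has at least $\eta^3n/2$ gadgets among them. The expected number of intersecting pairs of sequences is $O(m^2\eta^4n)$. Delete the members of such pairs, and all non-gadgets. We obtain a family of disjoint gadgets containing at least $\eta^3n/4\ge|O_U|$ gadgets for each $(v,x)$.

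In each gadget of this family, move every $x_j$ to $v_j$. Then remove the vertices of $O_U$ from the embedding. Test vertices are pairwise non-adjacent and have no late neighbours. So we still have a partial embedding, $\Gamma$ is unchanged, and the candidate sets of late vertices do not involve the moved vertices. No vertex was moved into $W^*$.

Suppose all late vertices can now be embedded. Then exactly $|O_U|$ vertices of $U$ remain free. Pair them with $O_U$, and give each pair $(v,x)$ its own gadget. Move $x_1$ to $v$, move $x_{j+1}$ to $v_j$ for $1\le j\le m$, and place $x$ at $v_{m+1}$. This embeds $H$.

It remains to choose the late frames.

## 7. The late stage

### Chunks

Partition each part into *chunks* of size $w=\lfloor\alpha n\rfloor$ and a smaller remainder. A *block* is the intersection of a chunk with a cluster of its part. We require the following.

- **(C1)** Each block has $(1\pm2\varepsilon)w/m$ vertices. Each chunk initially has at most $\theta w$ unavailable vertices.
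- **(C2)** A vertex with at least $\gamma s$ neighbours in a cluster is adjacent to at least a $\gamma/2$ fraction of each block of that cluster.
- **(C3)** If $S,S'$ are blocks or whole clusters, lying in clusters adjacent in $R$, then $(S,S')$ is $(\varepsilon_1\varepsilon_2/2)$-dense.

A random partition has these properties. For (C1) and (C2), apply Hoeffding's inequality for sampling without replacement.

For (C3), let $\psi$ be the edge indicator of the regular pair minus its density. Let $\square(S,S')$ be the average of $\psi(x,y)\psi(x,y')\psi(x',y)\psi(x',y')$ over $x,x'\in S$ and $y,y'\in S'$. On the whole clusters, regularity gives $\square\le4\varepsilon$.

By Hoeffding's inequality, with high probability every average $\mathbb E_y\psi(x,y)\psi(x',y)$ changes by at most $\varepsilon/4$ on passing from a cluster to any of its blocks, and likewise with the sides exchanged. Since $\square$ is the mean square of such averages, we get $\square(S,S')\le5\varepsilon$. Two applications of Cauchy–Schwarz bound the sum of $\psi$ over any rectangle in $S\times S'$ by $(5\varepsilon)^{1/4}|S||S'|$ in absolute value. This gives (C3).

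### The strategy

At each time, each part has one *main* chunk and one *fresh* chunk, initially arbitrary. Its *pool* is the set of available vertices in its retired chunks, and is initially empty. When a chunk becomes main, let $w'$ be the number of available vertices in its blocks, and let $\rho_U(a)$ be the fraction of these lying in $V_a$.

For each late piece, with probability $\kappa$ choose a uniformly random $i\in[k]$. If we chose $i$ and the pool of $U_i$ has at least $w$ vertices, make a cleaning step. In all other cases make an ordinary step. Both steps use the standard frame of some $c$, with new sets at level $\ell$.

- *Ordinary step.* Draw $c$ by Lemma 3(a), using the current vectors $\rho_U$. Let each $S_{(\ell,j)}$ be the set of available vertices in the main block of $V_{c_j}$.
- *Cleaning step.* Draw $c$ uniformly from the tuples that Lemma 3(b) provides for the pool of $U_i$. Make $(\ell,i)$ special, with $S_{(\ell,i)}$ the set of pool vertices linked to $(c,i)$. For $j\ne i$, let $S_{(\ell,j)}$ be the set of available vertices in the fresh block of $V_{c_j}$.

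The *load* that a piece sends to $S_{(\ell,j)}$ is its number of deep vertices of colour $j$. After a piece, if the total load sent to a main chunk by ordinary steps has reached $(1-\varepsilon_1)w'$, we retire that chunk. The fresh chunk becomes main, and an untouched chunk becomes fresh.

### Analysis

Suppose a piece has $x$ deep $U$-vertices. Given the past, its loads in $U$ satisfy the following.

1. The ordinary load has mean at least $(1-\kappa)x$.
2. The load on the main block of $V_a$, minus $\rho_U(a)$ times the ordinary load, has mean $0$.
3. The load on a given fresh block has mean at most $\kappa x/(\gamma m)$.
4. If the pool has at least $w$ vertices, its load has mean $\kappa x/k$.

For item 3, note that $c$ is uniform on at least $\gamma m^k$ tuples, of which at most $m^{k-1}$ have a given entry in a given position.

Subtracting conditional means and summing over pieces gives at most $4km$ martingales. Each has variance at most $\sum_P|P|^2\le\beta n^2$. By the Kolmogorov–Doob inequality, with probability at least $1-4km\alpha^{10}$ they all stay within $\alpha^{10}n$ of zero.

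Assume this event and $\mathcal E$. Over any run of consecutive pieces, each of the four sums then differs from the sum of its conditional means by at most $2\alpha^{10}n$. We show by induction that every step can be carried out.

*Fresh blocks stay almost intact.* By item 1, the total load in $U$ during the life of one main chunk is at most $2w$. By item 3 and (C1), a fresh block therefore has at most $3\kappa w/(\gamma m)=0.03\gamma w/m$ unavailable vertices. Consequently $\rho_U(a)=(1\pm\gamma)/m$ and $\rho_U(a)w'\ge0.9w/m$, so Lemma 3(a) applies. By (C2) and (C3), cleaning steps produce frames. Their sets have size at least $\alpha^2n$.

*Main blocks stay large.* By item 2, before each piece a main block has at least $\varepsilon_1\rho_U(a)w'-2\alpha^{10}n$ available vertices. This is at least an $\varepsilon_1/2$ fraction of the block, and at least $\alpha^2n$. By (C3), ordinary steps produce frames.

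*Pools stay small.* By Lemma 7 and (C1), a retired chunk adds at most $\varepsilon_1w+\beta n+2\varepsilon w\le2\varepsilon_1w$ vertices to the pool.

Consider a maximal run of pieces each of which starts with at least $w$ vertices in the pool of $U$. At the start of the run, the pool has at most $w+2\varepsilon_1w$ vertices. Suppose the load in $U$ so far in the run is $x$. There have been at most $1+2x/w$ retirements. By item 4 and Lemma 7, at least $\kappa x/k-3\alpha^{10}n$ pool vertices have been used. Since $4\varepsilon_1\le\kappa/k$, the size of the pool is at most
$$w+4\varepsilon_1w+4\varepsilon_1x-\kappa x/k+3\alpha^{10}n\le2w.$$

*Chunks do not run out.* Suppose no untouched chunk exists when one is needed. Then every free vertex of $U$ lies in $W^*$, the remainder, the pool or the new main chunk. This allows at most $6\alpha n$ free vertices. But at least $|O_U|\ge7\alpha n$ vertices of $U$ are always free, a contradiction.

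Thus all late vertices are embedded. The total failure probability is at most $0.1+\theta+4km\alpha^{10}<1$. With Section 6, this proves Proposition 4, and hence Theorems 1 and 2. ∎

## 8. Sharpness

Large graphs with $\delta(G)\ge(1-\frac1{2k})n$ have a $\mu(k)$-robust zero-free framework [12, §5]. The next construction follows an idea of Graham, Rödl and Ruciński [5, 6].

**Proposition 9.** *For each $k$ there are $c>0$ and $\Delta_0$ such that the following holds whenever $\Delta_0\le\Delta\le\log n$. Some $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1{2k})n$ fails to contain some bipartite $n$-vertex graph $H$ with $\Delta(H)\le\Delta$ and at most $e^{-c\Delta}n$ non-isolated vertices. In particular, $H$ has bandwidth at most $e^{-c\Delta}n$.*

*Proof.* Let $\zeta=1/(8k)$ and $q=\lfloor e^{\zeta^2\Delta/200}\rfloor$. Take a typical random graph $G_0\sim G(q,1-\zeta)$. Each vertex has at most $2\zeta q$ non-neighbours, counting itself. The adjacency matrix is within $O(\sqrt q)$ in operator norm of the constant matrix $1-\zeta$ [4]. Let $G$ be an $n$-vertex blow-up of $G_0$ with classes of size at most $2n/q$. Then $\delta(G)\ge(1-4\zeta)n$.

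Put $h=\lceil nq^{-1/3}\rceil$. Let $H$ be the union of $\Delta$ independent random perfect matchings between two $h$-sets $X$ and $Y$, together with isolated vertices. An embedding of $H$ in $G$ gives a map $X\cup Y\to V(G_0)$ with fibres of size at most $2q^{-2/3}h$.

Fix such a map. By the spectral bound, a fraction $\zeta-O(q^{-1/6})\ge\zeta/2$ of $X\times Y$ is sent to non-adjacent pairs. So at least $\zeta h/4$ vertices of $X$ each have at least $\zeta h/4$ forbidden partners. Revealing the partners of $\lceil\zeta h/8\rceil$ of them shows that one matching avoids all forbidden pairs with probability at most $e^{-\zeta^2h/64}$.

Since $q^{2h}e^{-\zeta^2\Delta h/64}<1$, some $H$ does not embed. Finally, $2h\le e^{-c\Delta}n$ for a suitable $c$. ∎

So the exponential dependence on $\Delta$ in Theorem 1 is necessary.

A logarithm is necessary in Theorem 2, already for $d=1$, by an observation of Komlós, Sárközy and Szemerédi [7]. For small $c$, the graph $G(n,1-\zeta)$ typically has no dominating set of size $c\log n$. It therefore contains no spanning forest of $\lfloor c\log n\rfloor$ nearly equal stars, and such a forest has bandwidth $O(n/\log n)$.

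I do not know whether the two bounds in Theorem 2 can be merged into $b\le n/(C^d\log n)$.

## References

1. J. Böttcher, M. Schacht, A. Taraz, Proof of the bandwidth conjecture of Bollobás and Komlós, *Math. Ann.* 343 (2009).
2. J. Böttcher, A. Taraz, A. Würfl, Spanning embeddings of arrangeable graphs with sublinear bandwidth, arXiv:1305.2078.
3. J. Fox, B. Sudakov, Two remarks on the Burr–Erdős conjecture, *European J. Combin.* 30 (2009).
4. Z. Füredi, J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981).
5. R. Graham, V. Rödl, A. Ruciński, On graphs with linear Ramsey numbers, *J. Graph Theory* 35 (2000).
6. R. Graham, V. Rödl, A. Ruciński, On bipartite graphs with linear Ramsey numbers, *Combinatorica* 21 (2001).
7. J. Komlós, G. Sárközy, E. Szemerédi, Spanning trees in dense graphs, *Combin. Probab. Comput.* 10 (2001).
8. J. Komlós, M. Simonovits, Szemerédi's Regularity Lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2 (1996).
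9. A. Kostochka, B. Sudakov, On Ramsey numbers of sparse graphs, *Combin. Probab. Comput.* 12 (2003).
10. C. Lee, Embedding degenerate graphs of small bandwidth, arXiv:1501.05350.
11. C. Lee, Ramsey numbers of degenerate graphs, *Ann. of Math.* 185 (2017).
12. R. Lang, N. Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, arXiv:2110.14547.
13. R. Lang, N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
14. R. Lang, N. Sanhueza-Matamala, Blowing up Dirac's theorem, arXiv:2412.19912.
15. A. Lo, K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
16. V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, *Bull. London Math. Soc.* 40 (2008).
17. V. Rödl, A. Ruciński, E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006).
18. *Blowing up the Pósa–Seymour theorem*, arXiv:2612.03689.
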